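\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{url}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ex}{\mathcal{E}_{ex/reg}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\ff}{\mathsf{ff}}
\newcommand{\so}{\mathsf{so}}
\newcommand{\rel}{\looparrowright}
\newcommand{\pre}{\preccurlyeq}

\begin{document}

\title[Exact completion of regular $\Pos$-categories]
{A Short Proof of the Exact Completion Theorem for Categories enriched in Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
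We give a short, self-contained proof of the theorem of Aravantinos-Sotiropoulos
that the congruences of a regular $\Pos$-category, with the left adjoint
relations between them, form its exact completion. The proof rests on one
observation: after its domain is replaced by an isomorphic object, every
morphism of the completion comes from a morphism of the original category.
Finite limits, images and quotients are then formed as for preordered sets, and
the required extensions of regular functors come from the functoriality of the
construction. We also recover the characterization of the embedding into the
completion.
\end{abstract}

\maketitle

\section{Introduction}

A regular category may lack quotients for some of its equivalence relations.
Adjoining them in a universal way produces an exact category in the sense of
Barr \cite{Barr}, by a construction which goes back to Lawvere \cite{Lawvere}
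and Succi Cruciani \cite{SC}. In their study of varieties of ordered algebras,
Kurz and Velebil \cite{KV} formulated regularity and exactness for categories
enriched in the category $\Pos$ of posets. There the role of equivalence
relations is played by \emph{congruences}, the preorders which contain the given
order of an object.

The exact completion in this setting is due to Aravantinos-Sotiropoulos
\cite{AS}. To a regular $\Pos$-category $\E$ he associates a category $\Ex$,
whose objects are the objects of $\E$ equipped with a congruence and whose
morphisms are left adjoint relations. His main theorem says that $\Ex$ is exact,
that $\E$ embeds in it by a fully order-faithful regular functor, and that every
regular functor from $\E$ to an exact category has an essentially unique regular
extension to $\Ex$. The proof introduces an auxiliary allegory, constructs
tabulations in it by means of the modular law, and identifies two bicategories
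of relations of $\Ex$. A further calculation with relations shows that the
extension of a regular functor is regular.

Here we prove the same theorem, for the same category $\Ex$, without any of these
steps. The unit of an adjunction between relations directly supplies a span
$X\xleftarrow{e}U\xrightarrow{f}Y$ in $\E$ which represents the left adjoint,
and $e$ becomes invertible in $\Ex$. So in each argument we may suppose that the
morphisms at hand are morphisms of $\E$ which preserve the congruences. Products
and inserters are then the obvious ones, while images and quotients are obtained
by enlarging a congruence. Any regular functor visibly preserves these
constructions, and this gives the extension. No result of \cite{AS} is assumed,
nor is the existence of the ordinary exact completion, and no sheaves or
embedding theorems are used.

The ingredients have precedents. That left adjoint order ideals in a regular
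category are locally principal is due to Carboni and Street \cite{CS}, and
Theorem \ref{strict} below is the form which their result takes in our setting.
Descriptions of completions by spans with an invertible leg occur in the work of
Shulman \cite{Sh} and Stekelenburg \cite[\S2.1.3]{St} for ordinary categories.
Closest in spirit are Shulman's notes \cite{Sh2} on congruences in
$2$-categories, where limits are likewise first formed among strict morphisms.
Deducing a universal property from the functoriality of an idempotent
construction is a standard device, and reasoning with elements in regular
$\Pos$-categories is developed by Marqu\`es and Reggio \cite{MR}. For the
different approach through sheaves, see Lack \cite{Lack} and, over a general
base, Garner and Lack \cite{GL}. Our contribution is the proof of the enriched
theorem obtained by combining these ideas. Spans save us the calculus of
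relations, while keeping relations as the morphisms saves us the construction of
a category of fractions.

\subsection*{Organization of the paper}
Section 2 fixes the definitions and the rules for arguing with elements. In
section 3 we show that left adjoint relations are represented by spans. Section 4
contains the proof of the main theorem, Theorem \ref{main}. In section 5 we
deduce the characterization of the completion.

\section{Preliminaries on Regularity}

All categories and functors are enriched in $\Pos$, and limits are weighted
limits. A functor is \emph{fully order-faithful} if it induces isomorphisms of
hom-posets. We write $f/g$ for the comma object, which is universal among pairs
$(x,y)$ with $fx\leq gy$, and we put $I_X=1_X/1_X$. The \emph{inserter} of a
parallel pair $(f,g)$ is universal among morphisms $x$ with $fx\leq gx$. A cone
for a finite limit is a finite family of morphisms subject to finitely many
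inequalities, an equation counting as two. Hence every finite limit is obtained
from a finite product by successive inserters, and only these two kinds of limit
need to be checked for existence or preservation.

A morphism $m$ is an \emph{$\ff$-morphism} if $mx\leq mx'$ implies $x\leq x'$. A
morphism $e$ is an \emph{$\so$-morphism}, or more briefly a \emph{cover}, if every
commutative square $mu=ve$ with $m$ an $\ff$-morphism has a diagonal. (The
order-theoretic part of orthogonality is then automatic.) It follows formally
that covers compose, that $g$ is a cover whenever $gf$ is one, and that a cover
which is an $\ff$-morphism is invertible.

\begin{definition}
A category is \emph{regular} if it has finite limits, each morphism is a cover
followed by an $\ff$-morphism, and covers are stable under pullback. A functor
between regular categories is \emph{regular} if it preserves finite limits and
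covers.
\end{definition}

From now on $\E$ is a regular category. \emph{Subobjects} are always represented
by $\ff$-morphisms, and the $\ff$-part of the factorization of a morphism is its
\emph{image}. A morphism $m$ is $\ff$ exactly when the projections of $m/m$
satisfy $p_0\leq p_1$, so regular functors preserve subobjects and images.

An \emph{element} of $X$ is a morphism $x\colon T\to X$. Elements which occur
together in a formula have the same domain. For a subobject $S$ of $X$ we write
$x\in S$ if $x$ factors through $S$. Inclusions of subobjects can be tested on
elements. A statement about elements with domain $T$ holds \emph{locally} if it
holds after they are composed with some cover $T'\to T$. Any witnesses which the
statement requires then have domain $T'$. Since covers compose, finitely many
successive passages to a cover amount to a single one.

\begin{lemma}\label{local}
\begin{enumerate}
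\item If $x\in S$ holds locally, then it holds. The same is true of $x\leq x'$.
In particular, covers are epimorphisms.
\item An element $y$ belongs to the image of $f$ if and only if locally $y=fx$
for some $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $t$ is a cover and $xt\in S$, a diagonal factors $x$ through $S$. For
inequalities take $S=I_X$.

(2) If $y$ belongs to the image, pull back the cover part of $f$ along $y$. The
converse follows from (1).
\end{proof}

The next lemma says that a cover is the coinserter of the projections of $e/e$.
It is proved in \cite{AS}; the argument below is essentially that of \cite{MR}.

\begin{lemma}\label{descent}
Let $e\colon U\to X$ be a cover, and let $f\colon U\to Y$ be such that
$eu\leq ev$ implies $fu\leq fv$. Then $f=ge$ for a unique $g$.
\end{lemma}
\begin{proof}
Factor $\langle e,f\rangle$ as a cover $p$ followed by an $\ff$-morphism
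$\langle m_0,m_1\rangle$. Then $m_0$ is a cover, because $m_0p=e$. Suppose that
$m_0a\leq m_0b$. Locally $a=pu$ and $b=pv$ with $eu\leq ev$, so that
$fu\leq fv$. Thus $m_1a\leq m_1b$, and hence $a\leq b$. So $m_0$ is also $\ff$,
and we may take $g=m_1m_0^{-1}$. Uniqueness holds since $e$ is an epimorphism.
\end{proof}

\section{Relations and Exactness}

A \emph{relation} $R\colon X\rel Y$ is a subobject of $X\times Y$. Its composite
$SR$ with $S\colon Y\rel Z$ is the image of $R\times_YS\to X\times Z$. By Lemma
\ref{local},
\begin{equation}\label{comp}
(x,z)\in SR\iff\text{locally there is $y$ with $(x,y)\in R$ and $(y,z)\in S$}.
\end{equation}
Composition therefore preserves inclusions. It is associative, because both
bracketings of a triple composite consist of the pairs which are locally joined
by a chain of three steps.

\begin{definition}
A \emph{congruence} on $X$ is a transitive relation $E\colon X\rel X$ which
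contains $I_X$. A regular category is \emph{exact} if each of its congruences is
the \emph{kernel congruence} $f/f$ of some morphism $f$.
\end{definition}

The letters $A,B,C$ will stand for objects equipped with a congruence. Unless
stated otherwise, $A=(X,E)$ and $B=(Y,G)$. We write $x\pre x'$ for
$(x,x')\in E$, and similarly for the other congruences.

As in \cite{AS}, these pairs are the objects of a category $Q_w(\E)$. A morphism
$\Phi\colon A\rel B$ is a relation $X\rel Y$ with $G\Phi E=\Phi$, which is to say
that
\[
x'\pre x,\quad (x,y)\in\Phi,\quad y\pre y'\qquad\Longrightarrow\qquad
(x',y')\in\Phi .
\]
Morphisms compose as relations, and the identity of $A$ is $E$. We call $\Phi$ a
\emph{map} if it has a right adjoint, that is, a morphism $\Psi\colon B\rel A$
with $E\subseteq\Psi\Phi$ and $\Phi\Psi\subseteq G$. Isomorphisms are maps, and
maps compose.

A morphism $f\colon X\to Y$ of $\E$ is \emph{monotone} from $A$ to $B$ if
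$x\pre x'$ implies $fx\pre fx'$. In this case, pulling back $G$ defines morphisms
$f_*\colon A\rel B$ and $f^*\colon B\rel A$ of $Q_w(\E)$, with
\[
(x,y)\in f_*\iff fx\pre y,\qquad\qquad (y,x)\in f^*\iff y\pre fx .
\]
For every morphism $\Phi\colon B\rel C$ we have
\begin{equation}\label{subst}
(x,z)\in\Phi f_*\iff (fx,z)\in\Phi .
\end{equation}
Indeed, from right to left take $y=fx$ in \eqref{comp}. From left to right,
locally $fx\pre y$ and $(y,z)\in\Phi$, so Lemma \ref{local} applies.

For any $f\colon X\to Y$ in $\E$, let $f^{-1}B$ denote $X$ with the congruence
$\{(x,x')\mid fx\pre fx'\}$. Clearly $f$ is monotone from $f^{-1}B$ to $B$.

\begin{lemma}\label{star}
Let $f,g\colon A\to B$ be monotone.
\begin{enumerate}
\item The assignment $f\mapsto f_*$ preserves identities and composition, and
$g_*\subseteq f_*$ if and only if $f\pre g$.
\item $f_*$ is a map, with right adjoint $f^*$.
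\item If $f$ is a cover in $\E$, then $f_*f^*=G$. If in addition $A=f^{-1}B$,
then $f_*$ is invertible.
\end{enumerate}
\end{lemma}
\begin{proof}
Identities are preserved by definition, and composites by \eqref{subst}. The
inclusion $g_*\subseteq f_*$ says that $gx\pre y$ implies $fx\pre y$. This
follows from $f\pre g$, and implies it on taking $x=1_X$ and $y=g$.

By \eqref{subst}, $(x,x')\in f^*f_*$ means $fx\pre fx'$. So
$E\subseteq f^*f_*$, with equality when $A=f^{-1}B$. By \eqref{comp},
$(y,y')\in f_*f^*$ means that locally $y\pre fx\pre y'$ for some $x$. So
$f_*f^*\subseteq G$, with equality when $f$ is a cover, since then locally $y=fx$
for some $x$.
\end{proof}

Everything which follows depends on the next statement (compare \cite{CS}).

\begin{theorem}\label{strict}
For finitely many maps $\Phi_i\colon A\rel B_i$ there are a cover
$e\colon U\to X$ and monotone morphisms $f_i\colon e^{-1}A\to B_i$ such that
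$\Phi_ie_*=f_{i*}$, where $e_*$ is the isomorphism from $e^{-1}A$ to $A$.
\end{theorem}
\begin{proof}
Let $\Psi_i$ be right adjoint to $\Phi_i$. We have
$(1_X,1_X)\in E\subseteq\Psi_i\Phi_i$ for each $i$. By \eqref{comp} there are a
single cover $e\colon U\to X$ and elements $f_i$ with $(e,f_i)\in\Phi_i$ and
$(f_i,e)\in\Psi_i$. Fix $i$ and drop it from the notation. For elements $u$ of
$U$ and $y$ of $Y$ we claim that
\[
(eu,y)\in\Phi\iff fu\pre y .
\]
From left to right, use $(fu,eu)\in\Psi$ and $\Phi\Psi\subseteq G$. From right to
left, use $(eu,fu)\in\Phi$. Now if $eu\pre ev$, then $(eu,fv)\in\Phi$, and so
$fu\pre fv$. Thus $f$ is monotone, and by \eqref{subst} the claim says that
$\Phi e_*=f_*$.
\end{proof}

\section{Exact Completion}

\begin{definition}[\cite{AS}]
The category $\Ex$ has the objects of $Q_w(\E)$, and its morphisms are the maps,
ordered by reverse inclusion. The functor $\Gamma\colon\E\to\Ex$ is given by
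$\Gamma X=(X,I_X)$ and $\Gamma f=f_*$.
\end{definition}

As usual for such completions, the hom-posets may be large if $\E$ is not
well-powered. No argument below depends on their size.

Call a morphism of $\Ex$ \emph{strict} if it has the form $f_*$ with $f$
monotone. By Theorem \ref{strict}, \emph{finitely many morphisms with a common
domain may be assumed strict, after that domain is replaced by an isomorphic
object}. We use this freely.

Each element $x\colon T\to X$ is monotone from $\Gamma T$ to $A$, and we denote
the resulting morphism by $[x]\colon\Gamma T\to A$. Lemma \ref{star} gives
\[
[x]\,\Gamma t=[xt],\qquad f_*[x]=[fx],\qquad [x]\leq[x']\iff x\pre x' .
\]

\begin{proposition}\label{limits}
The category $\Ex$ has finite limits, and $\Gamma$ preserves them. Moreover,
$j_*\colon j^{-1}A\to A$ is an $\ff$-morphism for every $j\colon S\to X$ in $\E$.
\end{proposition}
\begin{proof}
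Each property to be checked involves finitely many morphisms out of a test object
$C$, and we may assume that these are strict. The last assertion then says that
$jh\pre jh'$ implies $h\pre h'$, which is the definition of $j^{-1}A$.

The product of finitely many objects $(X_i,E_i)$ is $\prod X_i$ with the
componentwise congruence. Indeed, a tuple of monotone morphisms is monotone, and
$\pre$ between tuples is tested componentwise.

For inserters it is enough to treat a strict pair $f_*,g_*\colon A\to B$. Let
$j\colon S\to X$ be the subobject $\{x\mid fx\pre gx\}$, the pullback of $G$ along
$\langle f,g\rangle$. Then $f_*j_*\leq g_*j_*$. A monotone $h\colon C\to A$ with
$fh\pre gh$ factors through $j$, by a morphism which is monotone from $C$ to
$j^{-1}A$. So the $\ff$-morphism $j_*$ is the inserter.

When all the given congruences are of the form $I_X$, these constructions return
the products and inserters of $\E$ with their own orders. Hence $\Gamma$
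preserves them.
\end{proof}

If $E\subseteq R$ are congruences on $X$, the identity of $X$ induces a strict
morphism $q\colon(X,E)\to(X,R)$. We call such morphisms \emph{quotients}. By
Lemma \ref{star}(3) they split in $Q_w(\E)$, so they are epimorphisms in $\Ex$.

\begin{proposition}\label{regular}
The category $\Ex$ is regular, and its covers are the quotients, up to
composition with isomorphisms on either side. If $e\colon U\to X$ is a cover in
$\E$, then $[e]\colon\Gamma U\to A$ is a cover. In particular, $\Gamma$ is
regular.
\end{proposition}
\begin{proof}
We first show that a quotient $q\colon(X,E)\to(X,R)$ is a cover. Let
$M\Phi=\Theta q$ with $M$ an $\ff$-morphism. As $q$ is an epimorphism, it is
enough to factor $\Phi$ through $q$. Pulling back both $E$ and $R$ along a cover
of $X$ replaces $q$ by an isomorphic quotient, so by Theorem \ref{strict} we may
assume that $\Phi=f_*$. If $(x,x')\in R$, then
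\[
M[fx]=\Theta q[x]\leq\Theta q[x']=M[fx'],
\]
whence $fx\pre fx'$. Thus $f$ is monotone on $(X,R)$, which gives the
factorization.

A strict morphism $f_*\colon A\to B$ is the quotient $A\to f^{-1}B$ followed by
the $\ff$-morphism $f^{-1}B\to B$. Hence all morphisms have the required
factorization. If $f_*$ is a cover, the second factor is invertible, and the
description of covers follows.

For stability it now suffices to pull back a quotient $q\colon(X,E)\to(X,R)$
along a strict morphism $g_*\colon B\to(X,R)$. The quotient $c\colon\Gamma Y\to B$
satisfies $g_*c=q[g]$, where $[g]\colon\Gamma Y\to(X,E)$. So the cover $c$ factors
through the projection from the pullback to $B$, and this projection is a cover.

Finally, $[e]$ is the quotient $\Gamma U\to e^{-1}A$ followed by the isomorphism
$e_*$.
\end{proof}

In particular, section 2 applies to $\Ex$. Composing the equations of Theorem
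\ref{strict} with the quotient $\Gamma U\to e^{-1}A$ gives the following.

\begin{corollary}\label{elements}
For finitely many morphisms $\Phi_i\colon A\to B_i$ in $\Ex$ there are a cover
$e\colon U\to X$ in $\E$ and elements $y_i$ such that $\Phi_i[e]=[y_i]$. Here
$[e]$ is a cover in $\Ex$.\qed
\end{corollary}

\begin{proposition}\label{exact}
The category $\Ex$ is exact.
\end{proposition}
\begin{proof}
Let $K$ be a congruence on $A$ in $\Ex$. We may represent it by a strict pair
$k_{0*},k_{1*}\colon C\to A$. Let $R$ be the relation $k_{1*}k_0^*$ on $X$. Thus
$(x,x')\in R$ means that for some cover $t$ and some element $z$,
\begin{equation}\label{witness}
xt\pre k_0z\qquad\text{and}\qquad k_1z\pre x't .
\end{equation}
We claim that $(x,x')\in R$ if and only if $([x],[x'])\in K$.

Suppose that \eqref{witness} holds. The pair $([k_0z],[k_1z])$ lies in $K$, and
$K$ is transitive and contains the order, so $([xt],[x't])\in K$. Since $\Gamma t$
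is a cover, $([x],[x'])\in K$. Conversely, suppose that $[x]=k_{0*}\Phi$ and
$[x']=k_{1*}\Phi$ for some $\Phi\colon\Gamma T\to C$. By Corollary \ref{elements}
we have $\Phi\,\Gamma t=[z]$ for some cover $t$ and some $z$. Then $[xt]=[k_0z]$
and $[x't]=[k_1z]$, which gives \eqref{witness}.

By the claim, $R$ is transitive and contains $E$. So we have a quotient
$q\colon A\to(X,R)$. Given $\Phi,\Phi'\colon B\to A$, choose a cover $[e]$ with
$\Phi[e]=[x]$ and $\Phi'[e]=[x']$. By Lemma \ref{local}(1) and the claim,
\[
q\Phi\leq q\Phi'\iff(x,x')\in R\iff([x],[x'])\in K\iff(\Phi,\Phi')\in K .
\]
Hence $K=q/q$.
\end{proof}

\begin{proposition}\label{embedding}
The functor $\Gamma$ is fully order-faithful. If $\E$ is exact, it is an
equivalence.
\end{proposition}
\begin{proof}
It preserves and reflects the order by Lemma \ref{star}(1). Given
$\Phi\colon\Gamma X\to\Gamma Y$, write $\Phi e_*=f_*$ as in Theorem \ref{strict}.
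Monotonicity of $f$ is exactly the hypothesis of Lemma \ref{descent}. So $f=ge$
for some $g$, and cancelling $e_*$ gives $\Phi=\Gamma g$.

If $\E$ is exact, a congruence $E$ on $X$ has the form $e/e$ for some
$e\colon X\to Y$. Discarding the $\ff$-part of $e$, we may take $e$ to be a cover.
Then $(X,E)=e^{-1}\Gamma Y\cong\Gamma Y$.
\end{proof}

\begin{lemma}\label{functorial}
A regular functor $F\colon\E\to\F$ between regular categories induces a regular
functor $F_{ex/reg}\colon\Ex\to\F_{ex/reg}$ with $F_{ex/reg}\Gamma=\Gamma F$.
\end{lemma}
\begin{proof}
Since $F$ preserves finite limits and images, it preserves the relations $I_X$,
and composites and inclusions of relations. It therefore preserves congruences
and maps, so that $(X,E)\mapsto(FX,FE)$ and $\Phi\mapsto F\Phi$ define a functor.
As $F$ preserves pullbacks, this functor sends $f_*$ to $(Ff)_*$ and $j^{-1}A$ to
$(Fj)^{-1}(FX,FE)$. In particular it commutes with $\Gamma$. It sends the
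products and inserters constructed in Proposition \ref{limits} to the
corresponding ones for $\F$, and it sends quotients to quotients. So it is
regular.
\end{proof}

We can now prove the main theorem. Write $\mathrm{Reg}(\E,\F)$ for the category
of regular functors and natural transformations, the latter ordered
componentwise.

\begin{theorem}\label{main}
Let $\E$ be a regular category. Then $\Ex$ is exact, and $\Gamma\colon\E\to\Ex$ is
regular and fully order-faithful. For every exact category $\F$, composition with
$\Gamma$ is an equivalence
\[
\mathrm{Reg}(\Ex,\F)\longrightarrow\mathrm{Reg}(\E,\F).
\]
In particular, for every regular $F\colon\E\to\F$ there is a regular
$\overline F\colon\Ex\to\F$ with $\overline F\Gamma\cong F$, and it is unique up to
isomorphism.
\end{theorem}
\begin{proof}
The first assertions have been proved. Since $\F$ is exact,
$\Gamma\colon\F\to\F_{ex/reg}$ has a pseudo-inverse $L$. The functor
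$\overline F=LF_{ex/reg}$ is regular, and $\overline F\Gamma=L\Gamma F\cong F$.

It remains to show that composition with $\Gamma$ is fully order-faithful. Let
$H,H'\colon\Ex\to\F$ be regular, and let $\alpha\colon H\Gamma\to H'\Gamma$ be
natural. For an object $A$, let $c\colon\Gamma X\to A$ be the quotient. Any natural
$\beta\colon H\to H'$ which extends $\alpha$ must satisfy
\begin{equation}\label{beta}
\beta_A\circ Hc=H'c\circ\alpha_X .
\end{equation}
As $Hc$ is a cover, there is at most one extension, and $\alpha\leq\alpha'$
implies $\beta\leq\beta'$ for the extensions.

To solve \eqref{beta}, let $(k_0,k_1)$ be the kernel congruence of $c$. By
Corollary \ref{elements} there is a cover $p$ with $k_ip=\Gamma x_i$ for some
$x_0,x_1\colon U\to X$. Naturality of $\alpha$ gives
\[
H'c\circ\alpha_X\circ Hk_i\circ Hp=H'(ck_ip)\circ\alpha_U\qquad(i=0,1).
\]
Since $ck_0\leq ck_1$ and $Hp$ is a cover, we obtain
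$H'c\circ\alpha_X\circ Hk_0\leq H'c\circ\alpha_X\circ Hk_1$. But $(Hk_0,Hk_1)$ is
the kernel congruence of the cover $Hc$, so Lemma \ref{descent} provides
$\beta_A$. For $A=\Gamma X$ the quotient $c$ is the identity, so
$\beta_{\Gamma X}=\alpha_X$.

For an element $x\colon T\to X$ we have $[x]=c\,\Gamma x$, and therefore
$\beta_A\circ H[x]=H'[x]\circ\alpha_T$. Given $\Phi\colon A\to B$, choose a cover
$[e]\colon\Gamma U\to A$ with $\Phi[e]=[y]$. Then
\[
\beta_B\circ H\Phi\circ H[e]=H'[y]\circ\alpha_U=H'\Phi\circ\beta_A\circ H[e].
\]
Cancelling the cover $H[e]$ shows that $\beta$ is natural.
\end{proof}

\section{A Characterization of the Exact Completion}

The same method gives the criterion by which exact completions are recognized in
\cite{AS}. A functor $F\colon\E\to\F$ is \emph{covering} if every object of $\F$
is the codomain of a cover whose domain has the form $FX$.

\begin{theorem}\label{characterization}
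Let $F\colon\E\to\F$ be a regular functor into an exact category. Then
$\overline F$ is an equivalence if and only if $F$ is fully order-faithful and
covering.
\end{theorem}
\begin{proof}
The conditions are necessary, because $\Gamma$ satisfies them. Assume that they
hold. It suffices to show that $F_{ex/reg}$ is an equivalence.

Being full and faithful, $F$ reflects inclusions of subobjects. Moreover, every
subobject $S$ of $FX$ comes from a subobject of $X$. Indeed, for a cover $FZ\to S$
the composite $FZ\to FX$ is of the form $Ff$, and then $F$ sends the image of $f$
to $S$. So $F$ induces order isomorphisms between the relations $X\rel Y$ and the
relations $FX\rel FY$, compatible with composition and with the $I_X$.

Congruences, morphisms of $Q_w$ and adjunctions are all defined by inclusions
between composites of relations. Hence $F_{ex/reg}$ is fully order-faithful, and
every congruence on $FX$ is $FE$ for a congruence $E$ on $X$. Given an object
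$B=(Y,G)$ of $\F_{ex/reg}$, choose a cover $e\colon FX\to Y$. Then
$B\cong e^{-1}B=(FX,FE)$ for some $E$, so $F_{ex/reg}$ is essentially surjective.
\end{proof}

The applications in \cite{AS}, such as the identification of Nachbin's compact
ordered spaces with the exact completion of Priestley spaces, are obtained there
by checking the hypotheses of this criterion. We do not repeat them.

\end{document}
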